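\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[top=25mm, bottom=30mm, left=23mm, right=23mm]{geometry}

\newtheorem{Def}{\bf Definition}[section]
\newtheorem{Thm}[Def]{\bf Theorem}
\newtheorem{Lem}[Def]{\bf Lemma}
\newtheorem*{claim}{\bf Claim}
\newtheorem{ThmA}{\bf Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\newtheorem{CorA}[ThmA]{\bf Corollary}
\newtheorem{ProA}[ThmA]{\bf Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\Ad}{\operatorname{Ad}}
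\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}

\title{\bf Intertwining type III subalgebras through continuous cores and abelian subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Isono proved that Popa's intertwining condition $A\preceq_MB$, for subalgebras with expectation, can be read off from continuous cores after tensoring with a type III$_1$ factor $N$. We find all von Neumann algebras $N$ with this property: they are those whose flow of weights preserves a faithful normal state. We also give a version of the criterion which needs no expectation onto $A$. We then determine what the cores detect when no auxiliary algebra is used. For separable preduals, $A$ embeds into the core of $B$ if and only if every abelian subalgebra of $A$ with expectation embeds into $B$, if and only if no unitary of the Ocneanu ultrapower of $A$ witnesses the failure of intertwining. Examples show that this is strictly weaker than $A\preceq_MB$ even for amenable III$_1$ factors, and that Popa's criterion by nets of unitaries is false for subalgebras without expectation.
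\end{abstract}

\section{Introduction}

Popa's intertwining theorem \cite{Po01,Po03} is the main source of unitary conjugacies in deformation/rigidity theory. For subalgebras $A,B$ of a tracial von Neumann algebra $M$, it says that a corner of $A$ can be conjugated into $B$, written $A\preceq_MB$, unless there is a net of unitaries $u_i\in A$ such that $E_B(a^*u_ib)\to0$ for all $a,b\in M$. If $M$ has separable predual, these unitaries can be taken in one abelian subalgebra of $A$, see \cite[Corollary F.14]{BO08}.

Houdayer and Isono \cite{HI15} extended the criterion to arbitrary $\sigma$-finite $M$ when $A$ is finite. For general $A$ with expectation, Isono \cite[Theorem A]{Is19} reduced the condition $A\preceq_MB$ to the semifinite setting, by passing to continuous cores after tensoring with a type III$_1$ factor. An example from \cite[Theorem 4.9]{HI17} shows that some auxiliary algebra is needed. More recently, building on \cite{Ma19}, Isono \cite{Is25} obtained the criterion by nets of unitaries for type III subalgebras with expectation. He pointed out that these nets need not define elements of the ultrapower, which limits their use. Kumar and Wirth \cite{KW26} therefore work with a stronger condition, the existence of such a unitary in the ultrapower of $A$, and show that it agrees with $A\not\preceq_MB$ when $A$ is finite.

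In this article we find the exact range of validity of the core criterion. We also show that the ultrapower condition and the reduction to abelian subalgebras are both governed by the continuous core without any auxiliary algebra.

We fix some terminology. Subalgebras of $M$ may be non-unital, while subalgebras of $A$ always contain its unit $1_A$. We say that $B\subset M$ is \textit{with expectation} if there is a faithful normal conditional expectation $E_B\colon1_BM1_B\to B$. It determines an inclusion $C(B)\subset C(M)$ of continuous cores. The \textit{flow of weights} of $N$ is the restriction of the dual action to the center of $C(N)$. The relation $Q\preceq_MB$ makes sense for any von Neumann subalgebra $Q\subset M$ (Definition \ref{def}). In particular we can ask whether $A$ itself embeds into $C(B)$ inside $C(M)$. The refined relation $(A,E_A)\preceq_M(B,E_B)$ of \cite{Is19}, which is equivalent to intertwining with modular actions, is recalled in Theorem \ref{known}.

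Here is the main theorem.

\begin{ThmA}\label{thmA}
For a nonzero $\sigma$-finite von Neumann algebra $N$, the following conditions are equivalent.
\begin{itemize}
\item[$\rm(i)$] The flow of weights of $N$ preserves a faithful normal state.
\item[$\rm(ii)$] For every $\sigma$-finite $M$, every $B\subset M$ with expectation $E_B$, and every von Neumann subalgebra $A\subset M$,
$$A\preceq_MB\quad\Longleftrightarrow\quad A\ovt N\preceq_{C(M\ovt N)}C(B\ovt N).$$
\item[$\rm(iii)$] For every $\sigma$-finite $M$ and all $A,B\subset M$ with expectations $E_A,E_B$,
$$(A,E_A)\preceq_M(B,E_B)\quad\Longleftrightarrow\quad C(A\ovt N)\preceq_{C(M\ovt N)}C(B\ovt N).$$
\end{itemize}
If $\rm(i)$ fails, then $\rm(ii)$ and $\rm(iii)$ fail for some amenable factor $A=M$ with separable predual.
\end{ThmA}

Item (iii) for a type III$_1$ factor $N$ is the core criterion of \cite[Theorem A]{Is19}. Condition (i) holds for all factors of type III$_\lambda$ with $0<\lambda\leq1$, and for some but not all factors of type III$_0$. The characterization of $A\preceq_MB$ in \cite{Is19} involves the choice of a suitable expectation onto $A$. Item (ii) involves no such choice, and $A$ need not admit an expectation at all.

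The second theorem describes what happens for $N=\C$.

\begin{ThmA}\label{thmB}
Let $M$ be $\sigma$-finite and let $A,B\subset M$ be with expectations $E_A,E_B$. The following conditions are equivalent.
\begin{itemize}
\item[$\rm(1)$] We have $A\not\preceq_{C(M)}C(B)$.
\item[$\rm(2)$] For every faithful normal state $\psi$ on $A$, there is a net $(u_i)_i$ in $\cU(A)$ such that
$$\|u_i\psi-\psi u_i\|\to0\quad\text{and}\quad E_B(a^*u_ib)\to0\ \text{ $\sigma$-strongly for all }a,b\in M1_B.$$
\item[$\rm(3)$] Such a net exists for some faithful normal state $\psi$ on $A$.
\end{itemize}
If $M$ has separable predual and $\cV$ is a free ultrafilter on $\N$, they are also equivalent to:
\begin{itemize}
\item[$\rm(4)$] There is an abelian subalgebra $D\subset A$ with expectation such that $D\not\preceq_MB$. It can be chosen maximal abelian in $A$.
\item[$\rm(5)$] There is a unitary $u\in A^{\cV}$ such that $E_{B^\cV}(a^*ub)=0$ for all $a,b\in M1_B$.
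\end{itemize}
Moreover, still for separable predual, $C(A)\preceq_{C(M)}C(B)$ holds if and only if $(D,E_D\circ E_A)\preceq_M(B,E_B)$ for every abelian subalgebra $D\subset A$ with expectation $E_D$.
\end{ThmA}

Item (5) is the condition of \cite{KW26}. Together with Theorem \ref{thmA}, this gives the following criteria for $A\preceq_MB$ itself.

\begin{CorA}\label{corC}
Let $M,N$ have separable preduals, with $N$ as in Theorem \ref{thmA}$\rm(i)$, and let $A,B\subset M$ be with expectation. The following conditions are equivalent.
\begin{itemize}
\item[$\rm(1)$] We have $A\preceq_MB$.
\item[$\rm(2)$] We have $A_0\preceq_MB$ for every amenable subalgebra $A_0\subset A$ with expectation.
\item[$\rm(3)$] We have $D\preceq_{M\ovt N}B\ovt N$ for every abelian subalgebra $D\subset A\ovt N$ with expectation.
\item[$\rm(4)$] No unitary $u\in(A\ovt N)^\cV$ satisfies $E_{(B\ovt N)^\cV}(a^*ub)=0$ for all $a,b\in M1_B\ovt N$.
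\end{itemize}
\end{CorA}

We comment on the proofs. As in \cite{Is19}, intertwiners are encoded by positive elements of a basic construction on which the dual operator valued weight is bounded. Isono shows that for $N$ of type III$_1$, such an element of the core is automatically fixed by the dual action. We average it instead, and an invariant state on the flow of weights keeps the average away from zero. The converse uses a form of the weakly wandering sets of Hajian and Kakutani \cite{HK64}.

Theorem \ref{thmB} and Corollary \ref{corC} rest on Marrakchi's work \cite{Ma23} on the relative bicentralizer conjecture and on its recent solution. Connes' bicentralizer problem was solved by Houdayer and Marrakchi \cite{HM26}, and the relative conjecture by Zhou \cite{Zh26} and, for separable preduals, independently in \cite{OA26}. These results concern inclusions with expectation, so they do not apply directly to a basic construction. We replace the basic construction by an amalgamated free product, following the familiar principle from \cite{IPP05} that relative commutants in free products detect intertwining. The other results of this article do not use the bicentralizer theorems.

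\subsection*{Application: when the auxiliary algebra can be omitted}

One might hope that no auxiliary algebra is needed when the algebras are already III$_1$ factors. This is true for $A=M$ and false in general.

\begin{ThmA}\label{thmD}
Let $M$ be $\sigma$-finite and let $A,B\subset M$ be with expectation. Consider the equivalence
\begin{equation}\label{star}
A\preceq_MB\quad\Longleftrightarrow\quad A\preceq_{C(M)}C(B).\tag{$*$}
\end{equation}
\begin{itemize}
\item[$\rm(1)$] It holds if $A$ is semifinite, or if $A'\cap1_AC(M)1_A=\C1_A$.
\item[$\rm(2)$] For a factor $A=M$, it holds for all $B$ if and only if $M$ is semifinite or of type $\rm III_1$.
\item[$\rm(3)$] Let $A$ be any type $\rm III$ factor with separable predual and put $M:=A\ovt R$, where $R$ is the hyperfinite $\rm II_1$ factor. There is a subfactor $B\subset M$ with expectation, isomorphic to $A$, such that $C(A)$ and $C(B)$ are unitarily conjugate in $C(M)$ but $A\not\preceq_MB$.
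\end{itemize}
\end{ThmA}

Thus, if $M$ is a III$_1$ factor with separable predual and $M\not\preceq_MB$, then $M$ has a maximal abelian subalgebra with expectation which does not embed into $B$. In item (3), on the other hand, every abelian subalgebra of $A$ with expectation embeds into $B$, and the net provided by \cite{Is25} can never be replaced by a unitary of $A^\cV$. We do not know a description of all inclusions $A\subset M$ for which \eqref{star} holds for every $B$.

\subsection*{Subalgebras without expectation}

Theorem \ref{thmA}(ii) holds for arbitrary $A$. The last result shows that this is not so for the criteria by unitaries, neither that of Theorem \ref{thmB} nor that of \cite{Is25}.

\begin{ProA}\label{proE}
There are a type $\rm I$ von Neumann algebra $M$ with separable predual, a subfactor $B\subset M$ with expectation $E_B$, and a subfactor $A\simeq L\F_2$ of $M$, such that $A\not\preceq_MB$ and $A\not\preceq_{C(M)}C(B)$, while no net $(u_i)_i$ in $\cU(A)$ satisfies $E_B(u_i)\to0$ strongly.
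\end{ProA}

\tableofcontents

\section{Preliminaries}

Throughout, $M$ is $\sigma$-finite and $B\subset M$ is with a fixed expectation $E_B$. A faithful normal state on $M$ is \textit{preserved by $E_B$} if $1_B$ lies in its centralizer and its restriction to $1_BM1_B$ is $E_B$-invariant. We fix such a state $\varphi$. For a faithful normal state $\psi$, we denote by $\xi_\psi$ its vector in the positive cone of $L^2(M)$ and put $\|x\|_\psi:=\|x\xi_\psi\|$. Our reference for modular theory is \cite{Ta03}.

\subsection*{Continuous cores}

For a faithful normal semifinite weight $\psi$, the core $C(M)=M\rtimes_{\sigma^\psi}\R$ is generated by $M$ and unitaries $\lambda^\psi_t$. Different choices are identified by $\lambda_t^\psi=[D\psi:D\varphi]_t\lambda_t^\varphi$. The core has a canonical trace $\Tr$ and a dual action $\theta$, with $C(M)^\theta=M$ and $\theta_r(\lambda^\psi_t)=e^{-irt}\lambda_t^\psi$. The relative commutant theorem \cite[Chapter II, Theorem 5.1]{CT76} says that
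\begin{equation}\label{CT}
M'\cap C(M)=\cZ(C(M)).
\end{equation}
The subalgebra $C(B)$ is generated by $B$ and the $1_B\lambda_t^\varphi$. It depends only on $E_B$, it is globally $\theta$-invariant, and its $\Tr$-preserving expectation extends $E_B$ and commutes with $\theta$.

If $M=B\rtimes_\alpha\Gamma$ for a discrete group $\Gamma$, $\tau$ is a faithful normal semifinite weight on $B$, and $\lambda_t:=\lambda_t^{\tau\circ E_B}$, then the canonical unitaries $u_g$ satisfy
\begin{equation}\label{cross}
u_g^*\lambda_tu_g=[D\tau\circ\alpha_g:D\tau]_t\,\lambda_t .
\end{equation}

\subsection*{Basic constructions}

Put $\widetilde B:=B\oplus1_B^\perp M1_B^\perp$, with the obvious expectation extending $E_B$. This unitization is compatible with cores and tensor products. Let $J$ be the modular conjugation of $L^2(M)$. We put
$$\langle M,B\rangle:=(J\widetilde BJ)'\,J1_BJ,$$
a corner which does not depend on the unitization. It is generated by $Me_BM$, where $e_Bx\xi_\varphi=E_B(1_Bx1_B)\xi_\varphi$. The projection $e_B$ has full central support, and $e_B\langle M,B\rangle e_B=Be_B$. The dual operator valued weight $\hE_B$, with values in $M$, satisfies $\hE_B(ae_Bb^*)=ab^*$ for $a,b\in M1_B$. We call $y\in\langle M,B\rangle^+$ \textit{integrable} if $\hE_B(y)$ is bounded. By normality, $\{y\geq0\mid\hE_B(y)\leq c\}$ is convex and $\sigma$-weakly closed for each $c>0$.

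We use the following standard facts, see \cite{ILP96} and \cite[Section 2]{Is19}. Let $\psi$ be a faithful normal state on $M$ and put $\widehat\psi:=\psi\circ\hE_B$.
\begin{itemize}
\item We have $\langle M\ovt N,B\ovt N\rangle=\langle M,B\rangle\ovt N$ and $\hE_{B\ovt N}=\hE_B\otimes\id$.
\item The one-parameter group $U_t:=[D\psi:D\varphi]_t\Delta_\varphi^{it}$ implements both $\sigma^\psi$ and $\sigma^{\widehat\psi}$, and $\hE_B\circ\sigma_t^{\widehat\psi}=\sigma_t^\psi\circ\hE_B$.
\item We have $\langle C(M),C(B)\rangle=\langle M,B\rangle\rtimes_{\sigma^{\widehat\psi}}\R$ and $e_{C(B)}=e_B$. The operator valued weight $\hE_{C(B)}$ extends $\hE_B$ and commutes with the dual action.
\end{itemize}
We represent the last crossed product on $L^2(M)\otimes L^2(\R)$, where $x$ acts as the function $\pi_\psi(x)\colon t\mapsto U_t^*xU_t$ and $\lambda^\psi_t$ acts by translation. Then $\hE_{C(B)}$ is the restriction of $\hE_B\otimes\id$. For $y\in\langle M,B\rangle\ovt\B(L^2(\R))$ and $g\in L^2(\R)$, define the \textit{slice} $y_g:=(\id\otimes\langle\,\cdot\,g,g\rangle)(y)$. If $y\geq0$ and $(\hE_B\otimes\id)(y)$ is bounded, then all slices of $y$ are integrable. If $y\neq0$, then some slice is nonzero.

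\subsection*{Popa's intertwining theory}

A \textit{row} is a sequence $w=(w_j)_{j\in\N}$ in $M$ such that $ww^*=\sum_jw_jw_j^*$ is bounded. Expectations and automorphisms act entrywise on rows and matrices.

\begin{Def}\label{def}\upshape
Let $Q\subset M$ be any von Neumann subalgebra. We write $Q\preceq_MB$ if there are a normal $*$-homomorphism $\pi\colon Q\to B\ovt\B(\ell^2)$ and a nonzero row $w$ with entries in $1_QM1_B$ such that $xw=w\pi(x)$ for all $x\in Q$. We denote by $\cI_M(Q,B)$ the set of integrable elements of $Q'\cap1_Q\langle M,B\rangle1_Q$.
\end{Def}

The next lemma is a standard argument (compare \cite[Theorem 4.3]{HI15}). We include it because $Q$ need not be with expectation.

\begin{Lem}\label{rows}
\begin{itemize}
\item[$\rm(1)$] Every integrable $y$ has the form $\sum_jw_je_Bw_j^*$ for a row $w$ over $M1_B$ with $ww^*=\hE_B(y)$. In particular $y\leq\hE_B(y)$.
\item[$\rm(2)$] We have $Q\preceq_MB$ if and only if $\cI_M(Q,B)\neq\{0\}$. In this case one can choose $(\pi,w)$ with $E_B(w^*w)=\pi(1_Q)$.
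\end{itemize}
\end{Lem}
\begin{proof}
(1) As $\widehat\varphi(y)<\infty$, the support of $y$ is $\sigma$-finite. So it equals $\sum_jV_jV_j^*$ for a sequence of partial isometries with $V_j^*V_j\leq e_B$. The push-down lemma \cite[Proposition 2.2]{ILP96}, whose proof does not need factoriality, says that if $W=We_B$ and $WW^*$ is integrable, then $W\in Me_B$. Hence $y^{1/2}V_j=w_je_B$ with $w_j\in M1_B$, which gives the assertion.

(2) Given $(\pi,w)$, the element $\sum_jw_je_Bw_j^*$ commutes with $Q$ and has image $ww^*\neq0$ under $\hE_B$. Conversely, a nonzero element of $\cI_M(Q,B)$ has a nonzero spectral projection $p$ in $\cI_M(Q,B)$. Apply the proof of (1) to $p$, so that $V_j=w_je_B$, and define $\pi$ by $\pi(x)_{jk}e_B=V_j^*xV_k$. Since $p$ commutes with $Q$, this is a normal $*$-homomorphism and $xV=V\pi(x)$. The map $a\mapsto ae_B$ is injective on $M1_B$, so $xw=w\pi(x)$. Finally $\pi(1_Q)_{jk}=E_B(w_j^*w_k)$.
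\end{proof}

In particular, the relation $Q\preceq_MB$ passes to unital subalgebras of $Q$, and it implies $Q\preceq_{C(M)}C(B)$. We quote the following results. Items (1) and (2) are due to \cite{HI15,BH16}, see \cite[Theorem 2.5]{Is19}. Item (3) combines \cite[Theorem 3.2, Lemma 3.6, Theorem 3.9]{Is19}, and the reader may take it as a definition.

\begin{Thm}\label{known}
Let $A\subset M$ be with expectation $E_A$.
\begin{itemize}
\item[$\rm(1)$] We have $\cI_M(A,B)\neq\{0\}$ if and only if there are projections $e\in A$ and $f\in B$, a nonzero partial isometry $v\in eMf$, and a unital normal $*$-homomorphism $\pi\colon eAe\to fBf$ whose image is with expectation, such that $xv=v\pi(x)$ for all $x\in eAe$. Thus Definition \ref{def} agrees with the usual one.
\item[$\rm(2)$] If $A$ is finite, then $A\not\preceq_MB$ if and only if there is a net $(u_i)_i$ in $\cU(A)$ with $E_B(a^*u_ib)\to0$ $\sigma$-strongly for all $a,b\in M1_B$.
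\item[$\rm(3)$] Let $\psi$ be any faithful normal state preserved by $E_A$. Then $(A,E_A)\preceq_M(B,E_B)$ if and only if $\cI_M(A,B)$ contains a nonzero element fixed by $\sigma^{\widehat\psi}$.
\end{itemize}
\end{Thm}

\subsection*{Relative bicentralizers}

Zhou \cite[Theorem A]{Zh26} proved that $A\subset C(P)$ has the weak Dixmier property whenever $A\subset P$ is an inclusion of $\sigma$-finite von Neumann algebras with expectation. By \cite[Theorem D]{Ma23}, this has the following consequences.

\begin{Thm}[\cite{Ma23,Zh26}]\label{bic}
Let $A\subset P$ be a unital inclusion of $\sigma$-finite von Neumann algebras with expectation, and let $\psi$ be a faithful normal state on $A$.
\begin{itemize}
\item[$\rm(1)$] Suppose that $y\in C(P)$ satisfies $ya_n-a_ny\to0$ strongly for every bounded sequence $(a_n)_n$ in $A$ with $\|a_n\psi-\psi a_n\|\to0$. Then $y\in C(A)\vee(A'\cap C(P))$.
\item[$\rm(2)$] If $P_*$ is separable, there is a maximal abelian subalgebra $D\subset A$ with expectation such that $D'\cap C(P)=C(D)\vee(A'\cap C(P))$.
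\item[$\rm(3)$] If $P_*$ is separable, there is an amenable subalgebra $A_0\subset A$ with expectation such that $A_0'\cap C(P)=A'\cap C(P)$.
\end{itemize}
\end{Thm}

The algebras on the right in (1) and (2) do not depend on the expectation from $P$ onto $A$, because two such expectations differ by a Connes cocycle in $A'\cap P$.

\section{Intertwining theory and the flow of weights}

In this section we prove Theorem \ref{thmA}.

\subsection*{Averaging over the dual action}

\begin{proof}[Proof of Theorem \ref{thmA}, $\rm(i)\Rightarrow(ii),(iii)$]
Let $\omega$ be a faithful normal state on $N$, and let $\mu$ be a $\theta$-invariant faithful normal state on $\cZ(C(N))$. Let $\psi$ be a faithful normal state on $M$, chosen to be preserved by $E_A$ in case (iii). Put $Q:=A\ovt N$ in case (ii) and $Q:=C(A\ovt N)$ in case (iii). Put
$$L:=\langle M,B\rangle,\qquad\mathcal L:=\langle C(M\ovt N),C(B\ovt N)\rangle=(L\ovt N)\rtimes_{\sigma^{\widehat\psi}\otimes\sigma^\omega}\R,$$
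and $\cI:=\cI_{C(M\ovt N)}(Q,C(B\ovt N))\subset\mathcal L$.

Let $d\in\cI_M(A,B)$, fixed by $\sigma^{\widehat\psi}$ in case (iii). Then $d\otimes1\in\cI$. This proves the implications from left to right.

Conversely, let $d\in\cI$ be nonzero. Since $d=1_Ad1_A$ commutes with $1_A\otimes N$, it commutes with $1\otimes N$. The action $\sigma^{\widehat\psi}$ is implemented by $(U_t)_t$ on $H:=J1_BJL^2(M)$. So there is a normal embedding
$$\iota\colon\mathcal L\to\B(H)\ovt C(N),\qquad\iota|_{L\ovt N}=\id,\qquad\iota(\lambda_t)=U_t\otimes\lambda_t^\omega,$$
and it satisfies $\iota\circ\theta_r=(\id\otimes\theta_r)\circ\iota$. By \eqref{CT}, $\iota$ maps $(1\otimes N)'\cap\mathcal L$ into $\B(H)\ovt\cZ(C(N))$. Hence $\Psi:=(\id\otimes\mu)\circ\iota$ is a faithful normal positive map on $(1\otimes N)'\cap\mathcal L$, with $\Psi\circ\theta_r=\Psi$ for all $r$.

Let $K$ be the $\sigma$-weakly closed convex hull of $\{\theta_r(d)\mid r\in\R\}$. The dual action preserves $Q$ globally and commutes with the operator valued weight, so $K\subset\cI$. By the Markov--Kakutani theorem, $K$ contains a $\theta$-fixed point $\bar d$. Since $\Psi$ is constant on $K$, we have $\Psi(\bar d)=\Psi(d)\neq0$. Thus $\bar d$ is a nonzero element of $\mathcal L^\theta=L\ovt N$ and $(\hE_B\otimes\id)(\bar d)$ is bounded. It follows that $d_0:=(\id\otimes\omega)(\bar d)$ is a nonzero element of $\cI_M(A,B)$.

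In case (iii), $\bar d$ also commutes with all $\lambda_t$, so it is fixed by $\sigma_t^{\widehat\psi}\otimes\sigma_t^\omega$. Since $\omega\circ\sigma^\omega_t=\omega$, the element $d_0$ is fixed by $\sigma^{\widehat\psi}$. We conclude by Lemma \ref{rows} and Theorem \ref{known}(3).
\end{proof}

\subsection*{Flows without an invariant state}

The following lemma is a variant of the theorem of Hajian and Kakutani \cite{HK64}.

\begin{Lem}\label{wander}
Let $\theta$ be a flow on a $\sigma$-finite abelian von Neumann algebra $Z$ which preserves no faithful normal state. Then there are a nonzero projection $p\in Z$ and real numbers $t_1,t_2,\ldots$ such that $p\,\theta_t(p)=0$ whenever $t=\sum_n\varepsilon_nt_n$ for a nonzero finitely supported sequence $(\varepsilon_n)_n$ in $\{-1,0,1\}$.
\end{Lem}
\begin{proof}
By $\sigma$-finiteness, there is an invariant normal positive functional with largest support, and this support is not $1$. Cutting by its complement, we may assume that there is no invariant normal state.

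Take a faithful normal state $\mu$ on $Z$ and a mean $m$ on $\ell^\infty(\R)$ which is invariant under translations and under $t\mapsto-t$. The state $\nu(x):=m(t\mapsto\mu(\theta_t(x)))$ is invariant. Its normal part is invariant too, hence zero. So $\nu$ is singular, and $\nu(q)=0$ for some nonzero projection $q$. For each $r\in\R$, the nonnegative functions $t\mapsto\mu(\theta_{r\pm t}(q))$ then have mean zero. We can therefore choose $t_n$ inductively so that, with $S_n:=\{\sum_{k<n}\varepsilon_kt_k\mid\varepsilon_k\in\{-1,0,1\}\}$,
$$\sum_{r\in S_n}\big(\mu(\theta_{r+t_n}(q))+\mu(\theta_{r-t_n}(q))\big)<2^{-n-1}\mu(q).$$
Let $q'$ be the supremum of the projections $\theta_t(q)$ for $t$ as in the statement. Then $\mu(q')\leq\mu(q)/2$, so $p:=q(1-q')$ is nonzero, and $p\,\theta_t(p)\leq(1-q')\theta_t(q)=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmA}]
Assume that (i) fails, and take $p\in\cZ(C(N))$ and $(t_n)_n$ from Lemma \ref{wander}. Let $\Gamma:=\bigoplus_\N\Z/2\Z$ act by addition modulo $2$ on $X:=\{0,1\}^\N$, equipped with the uniform product measure. Define a cocycle by
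$$c(g,x):=\sum_n\big((gx)_n-x_n\big)t_n\in\R .$$
Let $R_{0,1}$ be the amenable II$_\infty$ factor, with a flow $\kappa$ such that $\Tr\circ\kappa_r=e^{-r}\Tr$. Put
$$B:=L^\infty(X)\ovt R_{0,1},\qquad\alpha_g(b)(gx):=\kappa_{c(g,x)}(b(x)),\qquad M:=B\rtimes_\alpha\Gamma.$$
The action on $X$ is free and ergodic, so $M$ is an amenable factor and $B'\cap M=L^\infty(X)$.

We check that $M\not\preceq_MB$. A positive element of $M'\cap\langle M,B\rangle$ has the form $JfJ=\sum_gu_gfe_Bu_g^*$ with $f\in L^\infty(X)^+$. Its image under $\hE_B$ is $\sum_g\alpha_g(f)$. Since $\Gamma$ is infinite and preserves the probability measure, this is bounded only if $f=0$. Thus $\cI_M(M,B)=\{0\}$, and the left-hand sides of (ii) and (iii) are false for $A=M$.

Let $\tau$ be the product trace on $B$, so that $[D\tau\circ\alpha_g:D\tau]_t=e^{-itc(g,\cdot)}$. Using the weight $\tau\otimes\omega$, we have $C(B\ovt N)=B\ovt C(N)$. The unitary $u_g$ commutes with $N$, and $u_g^*\lambda_tu_g=e^{-itc(g,\cdot)}\lambda_t$ by \eqref{cross}. Hence, for all $y\in C(N)$,
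$$u_g^*yu_g=\big(x\mapsto\theta_{c(g,x)}(y)\big)\in L^\infty(X)\ovt C(N).$$
By the choice of $p$, we get $pu_gp=0$ for $g\neq e$. Now $p$ is central in $C(B\ovt N)$, and the spaces $u_gC(B\ovt N)$ span a $\sigma$-weakly dense subspace of $C(M\ovt N)$. Therefore
$$pC(M\ovt N)p=C(B\ovt N)p.$$
By Theorem \ref{known}(1), the right-hand side of (iii) is true, and hence so is that of (ii).
\end{proof}

\section{Intertwining theory in continuous cores}

In this section we prove Theorem \ref{thmB} and Corollary \ref{corC}.

\subsection*{Relative commutants in a free product}

Consider $\widetilde B\subset\widetilde B_2:=(B\otimes\C^2)\oplus1_B^\perp M1_B^\perp$, with the expectation given by the uniform state on $\C^2$. Put
$$\widetilde M:=M*_{\widetilde B}\widetilde B_2,\qquad s:=1_B\otimes(1,-1)\in\widetilde B_2,$$
and let $E_M\colon\widetilde M\to M$ be the canonical expectation. The element $s$ is self-adjoint and commutes with $\widetilde B$. By freeness,
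\begin{equation}\label{free}
E_M(s)=0,\qquad E_M(sxs)=E_B(1_Bx1_B)\quad(x\in M).
\end{equation}
The algebra $\widetilde M$ is $\sigma$-finite, and it has separable predual if $M$ does. The construction commutes with tensoring by $N$. By \cite[Theorem 5.1]{Ue98}, applying it to $C(B)\subset C(M)$ gives $C(\widetilde M)$.

\begin{Lem}\label{commutant}
For every von Neumann subalgebra $Q\subset M$, we have
$$Q\not\preceq_MB\quad\Longleftrightarrow\quad Q'\cap1_Q\widetilde M1_Q\subset M.$$
\end{Lem}
\begin{proof}
Suppose that $Q\preceq_MB$, and take $(\pi,w)$ with $E_B(w^*w)=\pi(1_Q)$. Then $x:=\sum_jw_jsw_j^*$ commutes with $Q$. By \eqref{free}, $E_M(x)=0$ and $E_M(x^2)=wE_B(w^*w)w^*=ww^*\neq0$. So $x\notin M$.

Conversely, suppose that $x\in Q'\cap1_Q\widetilde M1_Q$ is not in $M$. Subtracting $E_M(x)$, we may assume that $E_M(x)=0$ and $x\neq0$.

Assume first that $B\subset M$ is an inclusion of continuous cores. Then $\Tr\circ E_M$ is a trace on $\widetilde M$, and $\widehat\Tr:=\Tr\circ\hE_B$ is a faithful normal semifinite trace on $\langle M,B\rangle$. The decomposition into reduced words gives an isomorphism of $M$-bimodules
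$$\mathcal H:=L^2(\widetilde M)\ominus L^2(M)\simeq L^2(M)\otimes_{\widetilde B}\mathcal K,$$
where $\mathcal K$ is spanned by the reduced words whose first letter lies in $Bs$. The projection $1_B$ acts as the identity on $\mathcal K$. Hence $\rho(y):=y\otimes1$ is a unital normal representation of $\langle M,B\rangle$ on $\mathcal H$. It commutes with the right action of $M$, and $\rho(aJ1_BJ)$ is the left action of $a\in M$. Below we write $a$ for $aJ1_BJ$.

Let $X\colon L^2(M)\to\mathcal H$ be left multiplication by $x$. It is right $M$-linear, so $X^*\rho(y)X\in M$ for all $y\in\langle M,B\rangle$. Define a normal weight on $\langle M,B\rangle$ by $\chi(y):=\Tr(X^*\rho(y)X)$. For $a\in M$,
\begin{equation}\label{chi}
\chi(a^*a)=\Tr\circ E_M(x^*a^*ax)\leq\|x\|^2\,\Tr(a^*a).
\end{equation}
So $\chi$ is semifinite and nonzero, and $\chi(1-1_Q)=0$. Since $x$ commutes with $Q$, $\chi$ is invariant under $\Ad(u+1-1_Q)$ for all $u\in\cU(Q)$. Its density with respect to $\widehat\Tr$ is therefore a nonzero positive self-adjoint operator $h$ affiliated with $Q'\cap1_Q\langle M,B\rangle1_Q$. Choose $\varepsilon>0$ such that $p:=1_{[\varepsilon,\infty)}(h)\neq0$. By \eqref{chi}, for all $a\in M$,
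$$\Tr(a\hE_B(p)a^*)=\widehat\Tr(pa^*ap)\leq\varepsilon^{-1}\chi(a^*a)\leq\varepsilon^{-1}\|x\|^2\,\Tr(a^*a).$$
Thus $\hE_B(p)\leq\varepsilon^{-1}\|x\|^2$, and $Q\preceq_MB$ by Lemma \ref{rows}.

In general, let $N$ be a $\sigma$-finite III$_1$ factor. The element $x\otimes1\in C(\widetilde M\ovt N)$ commutes with $Q\ovt N$ and is not in $C(M\ovt N)$. The case just treated gives $Q\ovt N\preceq_{C(M\ovt N)}C(B\ovt N)$, so $Q\preceq_MB$ by Theorem \ref{thmA}.
\end{proof}

\subsection*{Nets with tight modular spectrum}

For the rest of this section, $A\subset M$ is with expectation $E_A$. Let $\psi$ be a faithful normal state on $M$ preserved by $E_A$. We call a net $(u_i)_i$ in $\cU(A)$ \textit{tight} if
$$\lim_{k\to\infty}\limsup_i\big\|1_{\R\setminus[-k,k]}(\log\Delta_\psi)\,u_i\xi_\psi\big\|=0.$$

\begin{Lem}\label{tight}
If there is a tight net $(u_i)_i$ in $\cU(A)$ such that $E_B(a^*u_ib)\to0$ $\sigma$-strongly for all $a,b\in M1_B$, then $A\not\preceq_{C(M)}C(B)$.
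\end{Lem}
\begin{proof}
Write $\xi:=\xi_\psi$, $\sigma:=\sigma^\psi$ and $\Delta:=\Delta_\psi$.

\begin{claim}
For every integrable $y\in\langle M,B\rangle$ and every $\eta\in L^2(M)$, we have $\langle yu_i\eta,u_i\eta\rangle\to0$.
\end{claim}

To prove the claim, write $y=\sum_jw_je_Bw_j^*$ as in Lemma \ref{rows} and put $r_n:=\sum_{j>n}w_jw_j^*$. Then
$$\langle yu_i\eta,u_i\eta\rangle\leq\sum_{j\leq n}\|e_Bw_j^*u_i\eta\|^2+\|r_n^{1/2}u_i\eta\|^2.$$
Each $\|e_Bw_j^*u_i\eta\|$ tends to $0$. This is the hypothesis when $\eta\in M\xi_\varphi$, and the general case follows by density. It remains to show that $\lim_n\limsup_i\|r_n^{1/2}u_i\eta\|=0$. As $\xi M$ is dense and the right action commutes with $M$, we may take $\eta=\xi$.

Let $\varepsilon>0$. By tightness, there is a Gaussian probability density $f$ on $\R$ such that $v_i:=\int f(t)\sigma_t(u_i)\,dt$ satisfies $\limsup_i\|(u_i-v_i)\xi\|\leq\varepsilon$. The $v_i$ are entire analytic, $v_i\xi=\xi\sigma_{\sqrt{-1}/2}(v_i)$, and $\|\sigma_{\sqrt{-1}/2}(v_i)\|$ is bounded by a constant $C$ depending only on $f$. Hence
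$$\limsup_i\|r_n^{1/2}u_i\xi\|\leq\varepsilon\|\hE_B(y)\|^{1/2}+C\|r_n^{1/2}\xi\|.$$
Since $r_n$ decreases to $0$, the claim follows.

Now let $d\in\cI_{C(M)}(A,C(B))$, represented on $L^2(M)\otimes L^2(\R)$ by means of $\psi$. Take $\eta=\xi c$ with $c\in M$, take $g\in L^2(\R)$ with compact support, and put $\zeta:=\eta\otimes g$. Since $d$ commutes with $\pi_\psi(u_i)$ and is supported under $\pi_\psi(1_A)$,
$$\|d^{1/2}\zeta\|=\|d^{1/2}\pi_\psi(u_i)\zeta\|.$$
The vector $\pi_\psi(u_i)\zeta$ is the function $t\mapsto g(t)\sigma_{-t}(u_i)\xi c$. By tightness,
$$\lim_{\delta\to0}\limsup_i\sup_{|t-t'|\leq\delta}\|(\sigma_t(u_i)-\sigma_{t'}(u_i))\xi\|=0,$$
because $\sigma_t(u_i)\xi$ is the image of $u_i\xi$ under the unitary group generated by $\log\Delta$. So, given $\varepsilon>0$, we can write $g=\sum_{k=1}^mg_k$, where the $g_k$ are supported on disjoint short intervals containing points $t_k$, in such a way that
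$$\limsup_i\Big\|\pi_\psi(u_i)\zeta-\sum_k\sigma_{-t_k}(u_i)\eta\otimes g_k\Big\|\leq\varepsilon.$$
Since $\sigma_{-t}(u_i)=U_t^*u_iU_t$, we have
$$\|d^{1/2}(\sigma_{-t_k}(u_i)\eta\otimes g_k)\|^2=\big\langle\sigma_{t_k}^{\widehat\psi}(d_{g_k})\,u_iU_{t_k}\eta,\ u_iU_{t_k}\eta\big\rangle.$$
This tends to $0$ by the claim, because the slice $d_{g_k}$ is integrable. Thus $\|d^{1/2}\zeta\|\leq\varepsilon\|d\|^{1/2}$. The vectors $\zeta$ span a dense subspace and $\varepsilon$ is arbitrary, so $d=0$.
\end{proof}

\subsection*{Proof of Theorem \ref{thmB}}

Put $P:=1_A\widetilde M1_A$. It contains $A$ with expectation $E_A\circ E_M$, and $C(P)=1_AC(\widetilde M)1_A$. By Lemma \ref{commutant} applied to $C(B)\subset C(M)$, item (1) is equivalent to
\begin{equation}\label{inM}
A'\cap C(P)\subset C(M).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmB}]
$(1)\Rightarrow(2)$ Extend $\psi$ to $P$ by $\psi\circ E_A\circ E_M$. Fix a finite set $F\subset1_AM1_B$ and put $x:=\sum_{a\in F}asa^*\in P$. For $\delta>0$, define
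$$\cU_\delta:=\{u\in\cU(A)\mid\|u\psi-\psi u\|\leq\delta\},\qquad K_\delta:=\overline{\mathrm{co}}^{\,\sigma\text{-weak}}\{u^*xu\mid u\in\cU_\delta\}.$$
We show that $0\in\bigcap_\delta K_\delta$ by an averaging argument of Haagerup \cite{Ha85}.

Let $y\in\bigcap_\delta K_\delta$ have minimal $\|\cdot\|_\psi$-norm. By compactness, $m_\delta:=\min\{\|z\|_\psi\mid z\in K_\delta\}$ tends to $\|y\|_\psi$ as $\delta\to0$. Let $v_n\in\cU_{\delta_n}$ with $\delta_n\to0$. Then $v_n^*yv_n\in K_{2\delta_n}$ and $\|v_n^*yv_n\|_\psi\to\|y\|_\psi$, while $\|\frac12(y+v_n^*yv_n)\|_\psi\geq m_{2\delta_n}$. By the parallelogram law, $\|yv_n-v_ny\|_\psi=\|v_n^*yv_n-y\|_\psi\to0$. The bounded sequences in $A$ which asymptotically commute with $\psi$ form a unital C$^*$-algebra, and it is spanned by its unitaries. So Theorem \ref{bic}(1) applies to $y$, and \eqref{inM} gives $y\in C(M)\cap P\subset M$. But $E_M$ vanishes on $K_\delta$, so $y=0$.

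Consider the normal functional $\chi(z):=\sum_{b\in F}\varphi\circ E_M(sb^*zb)$ on $P$. By \eqref{free}, for $u\in\cU(A)$,
$$\chi(u^*xu)=\sum_{a,b\in F}\varphi\big(E_B(b^*u^*a)\,a^*ub\big)=\sum_{a,b\in F}\|E_B(a^*ub)\|_\varphi^2.$$
Since $0\in K_\delta$, there is $u\in\cU_\delta$ for which this sum is less than $\delta$. These unitaries, indexed by $(F,\delta)$, form the required net.

$(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(1)$ Extend a scalar multiple of $\psi$ to a faithful normal state on $M$ preserved by $E_A$, and call it $\psi$ again. By the Powers--St\o rmer inequality,
$$\|(\Delta_\psi^{1/2}-1)u_i\xi_\psi\|=\|\xi_\psi u_i-u_i\xi_\psi\|\to0.$$
So the net is tight, and Lemma \ref{tight} applies.

\medskip
From now on, $M$ has separable predual.

$(1)\Rightarrow(4)$ Take $D$ from Theorem \ref{bic}(2). By \eqref{inM}, $D'\cap C(P)\subset C(M)$. Hence $D'\cap P\subset M$, and $D\not\preceq_MB$ by Lemma \ref{commutant}.

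$(4)\Rightarrow(3)$ Theorem \ref{known}(2) gives a net in $\cU(D)$. It commutes with every faithful normal state on $A$ which factors through an expectation onto $D$.

$(2)\Rightarrow(5)$ Let $(a_k)_k$ be a $\sigma$-weakly dense sequence in the unit ball of $M1_B$. Choose $u_n\in\cU_{1/n}$ with $\|E_B(a_k^*u_na_l)\|_\varphi<1/n$ for $k,l\leq n$. The sequence $(u_n)_n$ asymptotically commutes with $\psi$, so it defines a unitary $u\in A^\cV$. We have $E_{B^\cV}(a_k^*ua_l)=0$ for all $k,l$, and (5) follows by normality.

$(5)\Rightarrow(1)$ Writing $u$ as the exponential of a skew-adjoint element, we can represent it by a sequence of unitaries $u_n\in A$. By \cite[Proposition 4.11]{AH12}, for every $\varepsilon>0$ there are $k>0$ and elements $y_n\in A$ with $\sigma^\psi$-spectrum in $[-k,k]$ such that $\lim_{n\to\cV}\|u_n-y_n\|_\psi<\varepsilon$. So $(u_n)_n$ is tight along $\cV$, and Lemma \ref{tight} applies to a subnet.

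\medskip
We finally prove the last assertion. For an abelian $D\subset A$ with expectation $E_D$, take a faithful normal state $\psi$ on $M$ preserved by $E_D\circ E_A$. It is also preserved by $E_A$, and $\sigma^\psi$ is trivial on $D$.

Suppose that $d\in\cI_{C(M)}(C(A),C(B))$ is nonzero, and represent it by means of $\psi$. It commutes with $\pi_\psi(D)=D\otimes1$ and with the translations of $L^2(\R)$. Every element of the crossed product is fixed by $\sigma_{-t}^{\widehat\psi}\otimes\Ad(\lambda_t)$, where $\lambda_t$ is translation by $t$. So $d$ is fixed by $\sigma_t^{\widehat\psi}\otimes\id$. A nonzero slice of $d$ is then a $\sigma^{\widehat\psi}$-fixed element of $\cI_M(D,B)$, which means that $(D,E_D\circ E_A)\preceq_M(B,E_B)$.

Suppose instead that $C(A)\not\preceq_{C(M)}C(B)$. By Lemma \ref{commutant}, $C(A)'\cap C(P)\subset C(M)$. Take $D$ from Theorem \ref{bic}(2) and $\psi$ as above, and put $\lambda_t:=1_A\lambda_t^\psi$ and $\mathcal F:=A'\cap C(P)$. The trace is semifinite on $\{\lambda_t\}''$, so the flow $\Ad(\lambda_t)$ preserves a faithful normal state on $C(P)$. By the mean ergodic theorem, its averages converge to a normal expectation $\mathbb E$ onto its fixed point algebra. The flow preserves $\mathcal F$ globally, so
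$$\mathbb E(\mathcal F)\subset C(A)'\cap C(P)\subset C(M).$$
The algebra $D'\cap C(P)=C(D)\vee\mathcal F$ is the $\sigma$-weakly closed span of the elements $a\lambda_tz$ with $a\in D$ and $z\in\mathcal F$. For these, $\mathbb E(a\lambda_tz)=a\lambda_t\mathbb E(z)\in C(M)$. Therefore
$$C(D)'\cap C(P)\subset\mathbb E(D'\cap C(P))\subset C(M),$$
and $\cI_{C(M)}(C(D),C(B))=\{0\}$ by Lemma \ref{commutant}. This set contains every $\sigma^{\widehat\psi}$-fixed element of $\cI_M(D,B)$. Hence $(D,E_D\circ E_A)\not\preceq_M(B,E_B)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
The equivalence of (1), (3) and (4) follows from Theorem \ref{thmA}(ii) and from Theorem \ref{thmB} applied to $A\ovt N,B\ovt N\subset M\ovt N$. The implication $(1)\Rightarrow(2)$ is clear. For the converse, take $A_0$ from Theorem \ref{bic}(3). Then $A_0'\cap P=A'\cap P$, so $A_0\preceq_MB$ implies $A\preceq_MB$ by Lemma \ref{commutant}.
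\end{proof}

\section{Intertwining without an auxiliary algebra}

In this section we prove Theorem \ref{thmD} and Proposition \ref{proE}.

\subsection*{Two sufficient conditions}

\begin{proof}[Proof of Theorem \ref{thmD}$(1)$]
Write $\cM:=C(M)$, $\cB:=C(B)$, $E:=E_\cB$ and $\cI:=\cI_\cM(A,\cB)$. We assume that $\cI\neq\{0\}$ and must show that $\cI_M(A,B)\neq\{0\}$.

Suppose that $A$ is semifinite, and let $\psi$ be preserved by $E_A$. Then $\sigma_t^\psi|_A=\Ad(h_t)$ for a continuous one-parameter group $(h_t)_t$ in $\cU(A)$. The function $V\colon t\mapsto h_t+1-1_A$ is a unitary in $M\ovt L^\infty(\R)$, and $V\pi_\psi(a)V^*=a\otimes1$ for $a\in A$. For nonzero $d\in\cI$, the slices of $VdV^*$ belong to $\cI_M(A,B)$ and are not all zero.

Suppose next that $A'\cap1_A\cM1_A=\C1_A$. We use Hilbert spaces of intertwiners, as in \cite[Section 3]{ILP96}. For a nonzero projection $p\in\cI$, the element $\hE_\cB(p)$ is a scalar multiple of $1_A$, and the scalar is at least $1$ by Lemma \ref{rows}(1). So $p$ dominates no infinite orthogonal family of nonzero projections of $A'\cap1_A\langle\cM,\cB\rangle1_A$, and we may take $p$ minimal in this algebra. Let $(\pi,w)$ be the pair constructed from $p$ in Lemma \ref{rows}(2), and put $f:=\pi(1_A)=E(w^*w)$. Minimality means that
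$$\pi(A)'\cap f(\cB\ovt\B(\ell^2))f=\C f.$$

Let $H_\pi$ be the space of rows $v$ over $1_A\cM1_B$ such that $av=v\pi(a)$ for all $a\in A$. For $v,v'\in H_\pi$, we have $vv'^*\in\C1_A$ and $E(v'^*v)\in\C f$. So $H_\pi$ is a Hilbert space for the inner product given by $vv'^*=\langle v,v'\rangle1_A$, and
$$E(v'^*v)=\langle kv,v'\rangle f$$
for a nonzero positive operator $k$ on $H_\pi$. If $v_1,\ldots,v_n$ are orthonormal, then the $v_j^*v_j$ are mutually orthogonal projections under $f$, so $\sum_j\langle kv_j,v_j\rangle\leq1$. Thus $k$ is of trace class. Take an orthonormal basis $v_1,\ldots,v_n$ of the eigenspace of $k$ for its largest eigenvalue, and put
$$d_\pi:=\sum_{j=1}^nv_j(e_\cB\otimes1)v_j^*\in\cI\setminus\{0\}.$$
This element does not depend on the basis. It does not change if $\pi$ is replaced by $b^*\pi(\cdot)b$, for a partial isometry $b\in\cB\ovt\B(\ell^2)$ with $bb^*=f$. Since $\theta$ fixes $A$ and $e_\cB$ and commutes with $E$, we also have $\theta_r(d_\pi)=d_{\theta_r\circ\pi}$.

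Now $b_r:=E(w^*\theta_r(w))$ satisfies $\pi(a)b_r=b_r\theta_r(\pi(a))$ for $a\in A$, and $b_r\neq0$ for small $r$ by continuity. By irreducibility, $b_r$ is then a multiple of a partial isometry from $\theta_r(f)$ onto $f$. Hence $\theta_r(d_\pi)=d_\pi$ for small $r$, and so for all $r$. This gives $d_\pi\in\cI_M(A,B)$.
\end{proof}

\subsection*{Examples of type III}

\begin{proof}[Proof of Theorem \ref{thmD}$(2)$]
If $M$ is semifinite or of type III$_1$, apply item (1) and \eqref{CT}. Suppose that $M$ is of type III$_\lambda$ with $0\leq\lambda<1$. For $\lambda>0$, the following example is \cite[Theorem 4.9]{HI17}.

By \cite[Th\'eor\`emes 4.4.1 and 5.3.1]{Co72}, we have $M=B\rtimes_\alpha\Z$, where $B$ has a faithful normal semifinite trace $\tau$ such that $\tau\circ\alpha\leq\lambda_0\tau$ for some $0<\lambda_0<1$. Let $u$ be the unitary implementing $\alpha$. Write $\lambda_t^{\tau\circ E_B}=h^{it}$, so that $h$ is affiliated with the center of $C(B)$. By \eqref{cross}, for $n\geq1$ we have $u^{-n}hu^n=\rho_nh$, where $\rho_n\in\cZ(B)$ and $0\leq\rho_n\leq\lambda_0^n$. So $p:=1_{(\lambda_0,1]}(h)$ satisfies $pu^np=0$ for all $n\neq0$, and $pC(M)p=C(B)p$. Hence $C(M)\preceq_{C(M)}C(B)$, and a fortiori $M\preceq_{C(M)}C(B)$.

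On the other hand, a semifinite algebra has no type III subalgebra with expectation. So $M\not\preceq_MB$ by Theorem \ref{known}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}$(3)$]
Fix a faithful normal state $\psi$ on $A$, write $\sigma:=\sigma^\psi$, and let $\tau$ be the trace of $R$. Fix a copy of $Z:=L^\infty([0,1])$ in $R$. Define an automorphism $\gamma$ of $A\ovt Z$ by $\gamma(x)(t):=\sigma_t(x(t))$, and put $B:=\gamma(A\otimes1)$. Both $A=A\otimes1$ and $B$ are globally invariant under the modular action of $\psi\otimes\tau$, so they have expectations preserving this state. We have $C(M)=C(A)\ovt R$. The unitary $v\colon t\mapsto\lambda_t^\psi$ in $C(A)\ovt Z$ commutes with all $\lambda_r^\psi$, and $vav^*=\gamma(a)$ for $a\in A$. Thus $vC(A)v^*=C(B)$.

Suppose that $(\pi,w)$ witnesses $A\preceq_MB$, and write $\pi=\gamma\circ\pi_0$ with $\pi_0\colon A\to A\ovt\B(\ell^2)$. For $r\in R$, the row $E_{A\ovt Z}((1\otimes r)w)$ satisfies the same intertwining relation as $w$, and it is nonzero for some $r$. So we may assume that $w$ has entries in $A\ovt Z$. Put $y:=\gamma^{-1}(w)$. By separability, for almost every $t$,
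$$\sigma_{-t}(a)y(t)=y(t)\pi_0(a)\quad\text{for all }a\in A.$$
Hence $y(t)y(t')^*\in A$ intertwines $\sigma_{-t}$ and $\sigma_{-t'}$. As $A$ is a factor, it vanishes unless $\sigma_{t-t'}$ is inner. The times at which $\sigma$ is inner form a Borel subgroup of $\R$. It is a proper subgroup because $A$ is of type III with separable predual \cite{Co72}, so it has measure zero. Thus $y(t)y(t')^*=0$ almost everywhere. It follows that $\int_Sy(t)\,dt=0$ for every measurable $S\subset[0,1]$. So $y=0$, a contradiction.
\end{proof}

\subsection*{An example without expectation}

\begin{proof}[Proof of Proposition \ref{proE}]
Let $\F_2=\langle a,b\rangle$, and let $S$ be the set of reduced words which do not end with $a^{\pm1}$. Each $g\in\F_2$ is uniquely of the form $g'a^{k(g)}$ with $g'\in S$ and $k(g)\in\Z$. This identifies $\ell^2(\F_2)$ with $\ell^2(S)\otimes\ell^2(\Z)$. Let $\rho$ be the unitary $\delta_g\mapsto\delta_{ga}$, and put
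$$M:=\{\rho\}'=\B(\ell^2(S))\ovt L\Z,\qquad B:=\B(\ell^2(S))\otimes1,\qquad A:=L\F_2\subset M.$$
For $z\in\mathbb T$, put $W_z\delta_g:=z^{k(g)}\delta_g$. Then $W_z\rho=z\rho W_z$, so $\gamma_z:=\Ad(W_z)$ is an action of $\mathbb T$ on $M$. Its fixed point algebra is $B$, and $E_B:=\int_{\mathbb T}\gamma_z\,dz$ is a faithful normal expectation which preserves the product trace.

Let $u\in\cU(A)$ have Fourier coefficients $(u_h)_h$. For $g\in\F_2$,
$$\|E_B(u)\delta_g\|^2=\sum_{h\,:\,k(hg)=k(g)}|u_h|^2.$$
We have $k(hb)=0$ unless $h$ ends with $b^{-1}$, and $k(hb^{-1})=0$ unless $h$ ends with $b$. Every $h$ satisfies at least one of these two equalities, so
$$\|E_B(u)\delta_b\|^2+\|E_B(u)\delta_{b^{-1}}\|^2\geq1.$$
Hence no net of unitaries in $A$ satisfies $E_B(u_i)\to0$ strongly.

It remains to show that $A\not\preceq_{C(M)}C(B)$, which implies $A\not\preceq_MB$. We have $C(M)=M\ovt L\R$ and $C(B)=B\ovt L\R$, and we let $W_z$ and $\rho$ act trivially on $L^2(\R)$. Suppose that $xw=w\pi(x)$ for all $x\in A$, with $(\pi,w)$ as in Definition \ref{def}. Since $\gamma_z$ fixes $C(B)$, we get $\gamma_z(x)\gamma_z(w)=\gamma_z(w)\pi(x)$. Therefore
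$$m_z:=w\gamma_z(w)^*W_z$$
commutes with $A$ and satisfies $\rho^*m_z\rho=zm_z$. Each slice of $m_z$ is thus an element of the right group von Neumann algebra of $\F_2$ which is an eigenvector of $\Ad(\rho^*)$ with eigenvalue $z$. The moduli of its Fourier coefficients are constant along the orbits of conjugation by $a$. These orbits are infinite outside $\langle a\rangle$, so the slice is supported on $\langle a\rangle$ and commutes with $\rho$. Hence $m_z=0$ for $z\neq1$, that is, $w\gamma_z(w)^*=0$. Letting $z\to1$ gives $ww^*=0$.
\end{proof}

\end{document}
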